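\documentclass[12pt]{amsart}
\title[Local rigidity of Schottky maps: a direct proof]{A direct proof of the local rigidity of Schottky maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\dee{\partial}
\newcommand\id{\operatorname{id}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}
\newcommand\no{\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Merenkov showed that a Schottky map of a locally porous relative Schottky set is determined by its value and derivative at one point. We derive this from two short elementary estimates, without rescaling or weak tangents. As an application, we prove his stabilization theorem for convergent sequences of Schottky maps with one of its hypotheses removed.
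\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\no
Remove from a domain $D\subseteq\C$ a family of open round discs $B_i$, $i\in I$, whose closures are pairwise disjoint and lie in $D$. What remains,
$$
S=D\setminus\bigcup_{i\in I}B_i,
$$
is a \emph{relative Schottky set} in $D$, and the circles $\dee B_i\subseteq S$ are its \emph{peripheral circles}. When $D=\C$, half-planes are admitted among the $B_i$. Throughout, $S$ and $\tilde S$ denote relative Schottky sets in $D$ and $\tilde D$, and $U$ denotes an open subset of $D$ that meets $S$.

We call a map $f\colon S\cap U\to\C$ a \emph{$C^1$ map} if the derivative
$$
f'(p)=\lim_{q\in S,\, q\to p}\frac{f(q)-f(p)}{q-p}
$$
exists at each $p\in S\cap U$ and depends continuously on $p$. A \emph{Schottky map} is a $C^1$ map $f\colon S\cap U\to\tilde S$ that has nowhere vanishing derivative and is a local homeomorphism; in particular, it is open as a map to $\tilde S$. The usual computations with difference quotients show that compositions and local inverses of Schottky maps are Schottky maps, and that the chain rule holds.

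These maps were introduced by S.~Merenkov in~\cite{Me14}. The main result of that paper, \cite[Theorem~4.1]{Me14}, is a uniqueness theorem: if $S$ is locally porous and $S\cap U$ is connected, then the identity is the only Schottky map $S\cap U\to S$ that fixes a point with derivative $1$. From it he deduces an identity theorem and a stabilization theorem for convergent sequences. These results are used in the study of Sierpi\'nski carpet Julia sets; see~\cite{BLM, MS, Me26}.

The shortest account of the uniqueness theorem known to us is Merenkov's recent outline of his proof~\cite[Theorem~2.5]{Me26}, which refers to~\cite{Me14} for details. One rescales $f$ at a sequence of points $p_k$ by the displacements $f(p_k)-p_k$, and obtains in the limit a translation that preserves a weak tangent of $S$. This is impossible, since the weak tangent has large complementary discs. Written in full, the argument needs rectifiable curves of controlled length in $S$, a fundamental theorem of calculus along them, a compactness theorem for closed sets, and the passage of the discs and the maps to the limit.

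We keep Merenkov's idea of playing the displacement against a disc of comparable or larger size, but need none of these four steps. If $f$ moves a point, we write down a point on a nearby peripheral circle that $f$ sends out of $S$ (Lemma~\ref{L:Disc}). The required estimate is a mean value inequality, whose proof looks at a single circular arc (Lemma~\ref{L:MV}). The uniqueness theorem, Theorem~\ref{T:Un} below, follows at once, and no outside result is quoted. The proof applies to all $C^1$ maps into $S$, and it gives an explicit gap between $1$ and the other possible derivatives at a fixed point.

Section~\ref{S:Appl} is not needed for the uniqueness theorem. There we use Lemma~\ref{L:Disc} again to prove the stabilization theorem~\cite[Theorem~5.2]{Me14}, without its assumption that some Schottky map has a fixed point with derivative different from $1$. The original proof relies on the rigidity theorem of~\cite{BKM}, the distortion theorem~\cite[Theorem~1.4]{Me12}, Moore's decomposition theorem, and reflection. We replace these by one count of winding numbers.

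\section{Relative Schottky sets and porosity}\label{S:Por}

\no
We write $B(p,r)$ for the open disc with center $p$ and radius $r$. Note that $S$ is closed in $D$, and that a connected subset of $D\setminus S$ lies in a single $B_i$. In particular, $S$ has no isolated points.

The set $S$ is \emph{locally porous at} $p\in S$, with constant $C\geq1$, if there are a neighborhood $W$ of $p$ and $r_0>0$ such that every disc $B(q,r)$ with $q\in S\cap W$ and $0<r\leq r_0$ meets some $B_i$ satisfying
$$
r/C\leq\diam(B_i)\leq Cr.
$$
It is \emph{locally porous} if this holds at each of its points, with constants that may depend on the point.

\begin{lemma}\label{L:Disc}
Let $S$ be locally porous at $p$ with constant $C$, and let $V$ be a neighborhood of $p$. Then there is $\delta>0$ with the following property. If $f\colon S\cap V\to S$ is any map such that $f-\id$ is $1/(4C^2)$-Lipschitz, then $f$ fixes every $q\in S\cap B(p,\delta)$ with $|f(q)-q|<\delta$.
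\end{lemma}
\no
\emph{Proof.}
Choose $\delta$ so that $2C\delta\leq r_0$ and $B(p,5C^2\delta)\subseteq V\cap W$. Let $q$ be as in the statement and suppose that $v=f(q)-q\neq0$. Porosity with $r=2C|v|$ gives a disc $B_i=B(c,s)$ that meets $B(q,r)$ and has $|v|\leq s\leq C^2|v|$. Consider the point of its boundary at which $v$ points to the center,
$$
z=c-s\,\frac{v}{|v|}\in\dee B_i\subseteq S.
$$
We have $|z-q|<r+2s\leq4C^2|v|$. Hence $z\in V$, and the Lipschitz condition gives $|f(z)-z-v|<|v|$. Therefore
$$
|f(z)-c|\leq|f(z)-z-v|+|z+v-c|<|v|+(s-|v|)=s.
$$
So $f(z)\in B_i$, although $f$ takes its values in $S$.
\qed

\section{Calculus on relative Schottky sets}\label{S:Calc}

\no
The Lipschitz condition in Lemma~\ref{L:Disc} will come from the following mean value inequality. The device of passing around a disc along its shorter arc is taken from~\cite[Lemma~2.1]{Me12}.

\begin{lemma}\label{L:MV}
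Let $B(p,2\rho)\subseteq D$, and let $u\colon S\cap B(p,2\rho)\to\C$ be a $C^1$ map with $|u'|<\epsilon$. Then $u$ is $2\epsilon$-Lipschitz on $S\cap B(p,\rho)$.
\end{lemma}
\no
\emph{Proof.}
Let $a,b\in S\cap B(p,\rho)$. The points $x\in S\cap[a,b]$ that satisfy $|u(x)-u(a)|\leq2\epsilon|x-a|$ form a compact set containing $a$. Let $x$ be the one closest to $b$, and suppose that $x\neq b$. By the triangle inequality, we have a contradiction as soon as we find $y\in S\cap(x,b]$ with
\begin{equation}\label{E:Step}
|u(y)-u(x)|\leq2\epsilon|y-x|.
\end{equation}
If $S\cap(x,b]$ accumulates at $x$, such a $y$ exists because $|u'(x)|<\epsilon$. Otherwise let $y$ be the first point of $S\cap(x,b]$. Then $[x,y]$ is a chord of a peripheral circle. The shorter arc over this chord has length at most $\frac\pi2|y-x|$. It lies in the closed disc with diameter $[x,y]$, and hence in $B(p,2\rho)$. Integrating $u'$ along this arc gives~\eqref{E:Step}.
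\qed

\section{Local uniqueness}\label{S:Un}

\no
We now combine the two lemmas. Since Schottky maps are $C^1$ maps, the result contains~\cite[Theorem~4.1]{Me14}.

\begin{theorem}\label{T:Un}
Let $S$ be locally porous, let $S\cap U$ be connected, and let $f\colon S\cap U\to S$ be a $C^1$ map with a fixed point $p$. If $f'(p)=1$, then $f$ is the identity on $S\cap U$. The same is true if only $|f'(p)-1|<1/(8C^2)$, where $C$ is a porosity constant of $S$ at $p$.
\end{theorem}
\no
\emph{Proof.}
Near $p$ we have $|f'-1|<1/(8C^2)$. By Lemma~\ref{L:MV}, the map $f-\id$ is $1/(4C^2)$-Lipschitz in a neighborhood of $p$ in $S$. Since $f(q)-q\to0$ as $q\to p$, Lemma~\ref{L:Disc} shows that $f=\id$ near $p$.

Thus the set $\{q\in S\cap U\colon f(q)=q,\ f'(q)=1\}$ is non-empty. The same reasoning, applied at each of its points, shows that it is open in $S\cap U$. It is closed by continuity, and so it is all of $S\cap U$.
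\qed

\medskip

The next two statements are~\cite[Corollaries~4.2--4.4]{Me14}.

\begin{corollary}\label{C:Un}
Let $S$ be locally porous and $S\cap U$ be connected. Two Schottky maps $f,g\colon S\cap U\to\tilde S$ coincide if they have the same value and the same derivative at one point. In particular, they coincide if they agree on a set that accumulates in $U$.
\end{corollary}
\no
\emph{Proof.}
The set where $f=g$ and $f'=g'$ is closed in $S\cap U$. At any point $p$ of this set, the locally defined map $g^{-1}\circ f$ fixes $p$ with derivative $1$. By the first paragraph of the previous proof it is the identity near $p$. So the set is also open, and the first claim follows. An accumulation point of $\{f=g\}$ in $U$ belongs to this set, by continuity and the definition of the derivative.
\qed

\begin{corollary}\label{C:Gp}
Let $S$ be locally porous and $p\in S$. Then $f\mapsto f'(p)$ is an isomorphism from the group of germs at $p$ of Schottky maps into $S$ that fix $p$ onto a discrete subgroup of $\C^\times$.
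\end{corollary}
\no
\emph{Proof.}
It is a homomorphism by the chain rule. By the first paragraph of the proof of Theorem~\ref{T:Un}, only the identity germ is mapped into $B(1,1/(8C^2))$.
\qed

\section{Applications}\label{S:Appl}

\no
The number $\delta$ in Lemma~\ref{L:Disc} does not depend on the map. To treat convergent sequences we therefore need only a Cauchy estimate, which turns a uniform bound for $g-\id$ into a Lipschitz bound. We obtain it by comparing $g$ with a M\"obius transformation and counting indices. This is the method of Z.-X.~He and O.~Schramm~\cite{HS}, which was applied to relative Schottky sets in~\cite{Me12}.

We use three classical facts.
\begin{enumerate}
\item[(a)] \emph{Sierpi\'nski's theorem}~\cite{Si}. If a continuum is a countable union of pairwise disjoint closed sets, then only one of them is non-empty.
\item[(b)] \emph{The Brouwer degree}; see~\cite[Chapter~1]{De}. Let $\Omega\subseteq\C$ be bounded and open, $F\colon\overline\Omega\to\C$ continuous, and $w\notin F(\dee\Omega)$. The integer $\deg(F,\Omega,w)$ is locally constant in $w$, and additive over disjoint open subsets of $\Omega$ that cover $F^{-1}(w)$. For a disc it is the winding number of $F|_{\dee\Omega}$ about $w$. If $|F(z)-\lambda(z-a)|<|\lambda(z-a)|$ on $\dee\Omega$ for some $a\in\Omega$ and $\lambda\in\C$, then $\deg(F,\Omega,0)=1$.
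\item[(c)] \emph{The Circle Index Lemma}~\cite[Lemma~2.2]{HS}. If $\phi$ and $\psi$ are orientation preserving homeomorphisms of a round circle onto round circles, and $\phi-\psi$ does not vanish, then the winding number of $\phi-\psi$ about $0$ is non-negative.
\end{enumerate}

From now on $S$ is locally porous. Then $S$ has no Lebesgue density points, so its area is zero. Call a point of $S$ \emph{buried} if it lies on no peripheral circle. By porosity each peripheral circle is nowhere dense in $S$, so buried points are dense in $S$ by Baire's theorem.

Call a bounded open set $\Omega$ \emph{admissible} if $\overline\Omega\subseteq D$ and each $B_i$ is either contained in $\Omega$ or disjoint from it. In this case $\dee\Omega\subseteq S$. A buried point $a$ has arbitrarily small admissible neighborhoods: take the union of $B(a,\rho)$ and all the $B_i$ that meet it. This set shrinks to $a$ as $\rho\to0$, because only finitely many $B_i$ of diameter greater than a given positive number meet $B(a,1)$, and each of them is at a positive distance from $a$.

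\begin{lemma}\label{L:Circ}
Let $g\colon S\cap U\to S$ be an injective Schottky map, and let $B_i=B(c,s)$ be a disc with $\dee B_i\subseteq U$. Then $g|_{\dee B_i}$ is an orientation preserving homeomorphism onto a round circle.
\end{lemma}
\no
\emph{Proof.}
Let $z\in\dee B_i$ and $n=g'(z)(c-z)$, and let $e\in\C$ satisfy ${\rm Re}(e/n)>0$. Then $g(z)+te\notin S$ for all small $t>0$, since otherwise the local inverse of $g$ would give points of $S$ of the form $z+te/g'(z)+o(t)$, and these lie in $B_i$. So a short open segment from $g(z)$ in the direction $e$ lies in some $B_j$, and $g(z)\in\dee B_j$. The index $j$ does not depend on $e$ because the closures of the discs are disjoint. It follows that $n$ is an inner normal of $B_j$ at $g(z)$.

By~(a), the index $j$ does not depend on $z$ either. Thus $g$ embeds $\dee B_i$ in $\dee B_j$, so the latter is not a line and is the full image. Multiplication by $g'(z)$ takes inner normals to inner normals, and hence positive tangents to positive tangents.
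\qed

\begin{lemma}\label{L:Cauchy}
Let $g\colon S\cap U\to S$ be an injective Schottky map, and let $\Omega$ be admissible with $\overline\Omega\subseteq U$. If $u=g-\id$ satisfies $|u|\leq\eta$ on $S\cap\overline\Omega$, then
$$
|u(b)-u(a)|\leq\frac{2\eta}{\dist(a,\dee\Omega)}\,|b-a|,\qquad a,b\in S\cap\Omega.
$$
\end{lemma}
\no
\emph{Proof.}
By continuity we may take $a$ and $b$ distinct and buried. Put $\mu=(u(b)-u(a))/(b-a)$ and suppose that $|\mu|\dist(a,\dee\Omega)>2\eta$. The affine map $M(z)=g(a)+(1+\mu)(z-a)$ agrees with $g$ at $a$ and $b$, so it is not constant. Since $g(z)-M(z)+\mu(z-a)=u(z)-u(a)$, we have
\begin{equation}\label{E:Rouche}
|g(z)-M(z)+\mu(z-a)|<|\mu(z-a)|,\qquad z\in\dee\Omega.
\end{equation}
Precompose $M$ with the fractional linear map that fixes $a$ and $b$ with derivatives $t$ and $1/t$, and call the result $M$ again. For $t$ close to $1$, this map has no pole in $\overline\Omega$ and still satisfies~\eqref{E:Rouche}. Avoiding two values of $t$, we also have $M'(a)\neq g'(a)$ and $M'(b)\neq g'(b)$.

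Extend $g-M$ from $S\cap\overline\Omega$ to a continuous function $F$ on $\overline\Omega$. It vanishes at $a$ and $b$, and has non-zero derivatives along $S$ there. Let $\Omega_a,\Omega_b\subseteq\Omega$ be small disjoint admissible neighborhoods of these points. Their boundaries lie in $S$, so (b) and~\eqref{E:Rouche} give
$$
\deg(F,\Omega,w)=\deg(F,\Omega_a,w)=\deg(F,\Omega_b,w)=1
$$
for $w=0$, and hence for all small $w$.

By Lemma~\ref{L:MV} the map $g$ is locally Lipschitz. Thus $F(S\cap\overline\Omega)$ has area zero, and we can choose a small $w$ outside it. The compact set $F^{-1}(w)$ is then covered by finitely many discs $B_i\subseteq\Omega$, and each of the three degrees is the sum of the numbers $d_i=\deg(F,B_i,w)$ over the discs contained in the corresponding set. Now $d_i$ is the winding number of $g-(M+w)$ along $\dee B_i$ about $0$, so $d_i\geq0$ by Lemma~\ref{L:Circ} and~(c). This gives $1\geq1+1$, a contradiction.
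\qed

\medskip

The following theorem contains~\cite[Theorem~5.2]{Me14}.

\begin{theorem}\label{T:Stab}
Let $S$ be locally porous and $S\cap U$ be connected. If injective Schottky maps $h_k\colon S\cap U\to\tilde S$ converge locally uniformly to an injective map $h\colon S\cap U\to\tilde S$, then $h_k=h$ for all large $k$.
\end{theorem}
\no
\emph{Proof.}
Fix a buried point $p$ and $R>0$ with $\overline B(p,2R)\subseteq U$, and put $K=S\cap\overline B(p,R)$. We first check that the maps $g_k=h_k^{-1}\circ h_{k+1}$ are defined on $K$ for large $k$ and converge uniformly to the identity there.

Let $0<\eta<R$. As $h$ is continuous and injective, compactness gives $\rho>0$ such that for all $x\in K$ we have $B(h(x),2\rho)\subseteq\tilde D$, and $|h(y)-h(x)|\geq3\rho$ whenever $y\in S$ and $|y-x|=\eta$. Let $k$ be so large that $h_k$ and $h_{k+1}$ differ from $h$ by less than $\rho$ on $S\cap\overline B(p,2R)$. For $x\in K$, the set
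$$
E=h_k(S\cap B(x,\eta))\cap B(h(x),2\rho)
$$
is open in $\tilde S\cap B(h(x),2\rho)$. It is also closed there, because it does not change when $B(x,\eta)$ is replaced by its closure. Its indicator function thus has derivative zero, and is constant on $\tilde S\cap B(h(x),\rho)$ by Lemma~\ref{L:MV}. Since $h_k(x)\in E$, we get $h_{k+1}(x)\in E$. Hence $g_k(x)$ is defined and $|g_k(x)-x|<\eta$, as required.

Now choose an admissible $\Omega$ and a disc $V$ about $p$ with $\overline V\subseteq\Omega$ and $\overline\Omega\subseteq B(p,R)$. The $g_k$ are injective Schottky maps from $S\cap B(p,R)$ to $S$. By Lemma~\ref{L:Cauchy}, the Lipschitz constants of $g_k-\id$ on $S\cap V$ tend to $0$. For all large $k$, Lemma~\ref{L:Disc} then gives $g_k=\id$ near $p$, and Corollary~\ref{C:Un} gives $h_k=h_{k+1}$ on $S\cap U$. So the sequence is eventually equal to its limit.
\qed

\end{document}
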